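\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=red]{hyperref}

\newcommand{\A}{\mathbf{A}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\by}{\xrightarrow}
\newcommand{\et}{{\operatorname{\acute{e}t}}}
\newcommand{\Nis}{{\operatorname{Nis}}}
\newcommand{\eff}{{\operatorname{eff}}}
\newcommand{\tr}{{\operatorname{tr}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\operatorname{\underline{Hom}}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\HI}{\operatorname{\mathbf{HI}}}
\newcommand{\DM}{\operatorname{\mathbf{DM}}}

\numberwithin{equation}{section}

\newcounter{spec}
\newenvironment{thlist}{\begin{list}{\rm{(\roman{spec})}}%
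{\usecounter{spec}\labelwidth=20pt\itemindent=0pt\labelsep=10pt}}%
{\end{list}}

\newtheorem{Th}{Theorem}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\begin{document}

\title{The multiplicative group and Hilbert's Theorem 90}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kahn's reformulations of the Beilinson-Lichtenbaum conjecture. Hilbert's Theorem 90 replaces the inversion of the motivic Bott element, and no hypothesis is needed at the prime $2$.
\end{abstract}

\maketitle

\section*{Introduction}

The norm residue isomorphism theorem of Rost and Voevodsky \cite{voeann} has a long and difficult proof. In search of a more elementary one, Kahn \cite{kahn} showed that it is equivalent to some concrete properties of Milnor $K$-theory. His argument depends on Levine's motivic analogue \cite{levine} of Thomason's descent theorem \cite{thomason}, and on the theory of birational motives \cite{birat}. We prove his result, in the following form, without either of them.

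\begin{Th}\label{T1} Let $k$ be an infinite perfect field and $l$ a prime different from its characteristic. The four conditions below are equivalent.
\begin{thlist}
\item The Beilinson-Lichtenbaum conjecture modulo $l$ is true over $k$.
\item The object $\G_m\otimes K_n^M/l$ of $\DM^\eff$ has $H_i=0$ whenever $n\ge 1$ and $i>0$.
\item If $K/k$ is a function field, $A$ is a semi-local $K$-algebra and $I,J$ are ideals of $A$ such that $I\cap J=0$, then
\[K_n^M(A)/l\to K_n^M(A/I)/l\oplus K_n^M(A/J)/l\]
is injective for all $n\ge 2$.
\item The conclusion of {\rm (iii)} holds when $\Spec A$ is a nonempty union of codimension one faces of $\hat\Delta^q_K$, with $q\ge 2$, and $I,J$ define unions of such faces.
\end{thlist}
\end{Th}

In \cite{kahn} it is also assumed, for $l=2$, that the Galois group of $k(\mu_{2^\infty})/k$ is torsion-free.

Our notation is as follows. The category $\DM^\eff$ consists of the complexes of Nisnevich sheaves with transfers whose cohomology sheaves are homotopy invariant \cite{mvw,bevo}. These sheaves are written $H^i=H_{-i}$; they belong to the heart $\HI$ of the homotopy $t$-structure. Let $\alpha$ be the projection from the \'etale site to the Nisnevich site. Condition (i) means that
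\[\psi_n:\Z/l(n)\to R\alpha_*\alpha^*\Z/l(n)=R\alpha_*\mu_l^{\otimes n}\]
induces an isomorphism on $H^i$ for all $n\ge 0$ and $i\le n$. For a semi-local ring $A$, the ring $K_*^M(A)$ is the tensor algebra on $A^*$ modulo the relations $a\otimes(1-a)$, where $a,1-a\in A^*$. The associated Nisnevich sheaves are denoted by $K_n^M$.

We write $R_q$ for the semi-local ring of $\Delta^q_K=\Spec K[t_0,\dots,t_q]/(\sum t_i-1)$ at its vertices, and $\hat\Delta^q_K=\Spec R_q$. These schemes form a cosimplicial scheme $\hat\Delta^*_K$. With $t_S=\prod_{i\in S}t_i$, condition (iv) concerns $A=R_q/(t_S)$, $I=(t_{S'})$ and $J=(t_{S''})$, where $S=S'\cup S''\subseteq[0,q]$.

As in \cite{kahn}, the point is to make no use of \cite{voeann}. We prove
\[\text{(i)}\Rightarrow\text{(iii)}\Rightarrow\text{(iv)}\Rightarrow\text{(ii)}\Rightarrow\text{(i)}.\]
The outside results we need are Voevodsky's basic theorems on sheaves with transfers, including cancellation, and Kerz's theorems on semi-local rings. They are stated in \S\S\ref{s1}--\ref{s2}, and all of them are also used in \cite{kahn}.

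The main simplification is in (ii) $\Rightarrow$ (i). A cyclic extension of degree $l$ defines a sheaf $Q$ which detects the classes killed by that extension. Hilbert's Theorem 90 implies that the square of the Bott element annihilates the motivic cohomology of $Q$. But (ii) makes the Bott element injective in low degrees. So this cohomology vanishes in low degrees, which gives (i). For (iv) $\Rightarrow$ (ii), we compute $H_i(\G_m\otimes K_n^M/l)$ directly on $\hat\Delta^*_K$, and then write each cycle as a boundary by an explicit formula.

Several ideas are borrowed. The argument of \S\ref{s1} is Kahn's, as is the use of $\hat\Delta^*_K$ to link (ii) with (iv). Reduction to cyclic extensions goes back to \cite{thomason,levine}; see \cite[Th.~1.3]{elso} for a later version of Levine's theorem, over fields of finite cohomological dimension. The complex in the proof of Lemma \ref{l90} occurs in \cite[\S 6]{voe2}. Lemma \ref{lcontr} is the rational contractibility of Suslin and Voevodsky \cite[\S 9]{sv}, \cite[\S 2]{suslin}, which we prove in the form we need. For $\sF=\G_m$, Proposition \ref{pformula} was obtained by Garkusha \cite[\S 3]{garkusha}, with the same spectral sequence.

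\section{Proof of {\rm (i)} $\Rightarrow$ {\rm (iii)}}\label{s1}

\begin{thm}[Kerz \protect{\cite[Th.~1.2]{kerz}}]\label{tkerz} If the norm residue map modulo $l$ is bijective in all degrees for all function fields over $k$, then
\[K_n^M(A)/l\to H^n_\et(A,\mu_l^{\otimes n})\]
is bijective for every semi-local $k$-algebra $A$ and every $n\ge 1$.
\end{thm}

(Kerz states the hypothesis for all fields. His proof passes from fields to smooth semi-local rings, and then to all semi-local rings by Hoobler's henselisation trick; it keeps $k$ and $l$ fixed.)

Assume (i). Its case $i=n$ is the hypothesis of Theorem \ref{tkerz}, so we may replace $K_n^M/l$ by $H^n_\et(-,\mu_l^{\otimes n})$ in (iii). By the Mayer-Vietoris sequence of the closed cover $\Spec A=\Spec A/I\cup\Spec A/J$, it is enough to see that
\[H^{n-1}_\et(A/I,\mu_l^{\otimes n})\to H^{n-1}_\et(A/(I+J),\mu_l^{\otimes n})\]
is onto. Since $[k(\mu_l):k]$ is prime to $l$, this map is a retract of the corresponding map for $A\otimes_k k(\mu_l)$. We may therefore suppose that $A$ contains $k(\mu_l)$, and identify $\mu_l^{\otimes n}$ with $\mu_l^{\otimes(n-1)}$. As $n-1\ge1$, Theorem \ref{tkerz} shows that the target is generated by cup products of units. Units lift along surjections of semi-local rings, whence (iii).\qed

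\section{Motivic cohomology and Milnor $K$-theory}\label{s2}

Presheaves are extended to limits of smooth $k$-schemes, in particular to all fields over $k$, by taking filtered colimits. A \emph{smooth semi-local scheme} is the semi-localisation of a connected smooth affine $k$-scheme at finitely many points; $\hat\Delta^q_K$ is an example. The contraction of $\sF\in\HI$ is the sheaf $\sF_{-1}(X)=\Coker(\sF(X)\to\sF(X\times(\A^1-0)))$.

\begin{thm}[Voevodsky \protect{\cite[\S\S 4--5]{voepre}, \cite{voecan}}]\label{tvoe}
a) If $\sF$ is a homotopy invariant presheaf with transfers, then $\sF_\Nis\in\HI$, and $\sF(X)=\sF_\Nis(X)$ for $X$ smooth semi-local. An object of $\HI$ which vanishes on all function fields is zero.

b) If $\sF\in\HI$ and $\sF_{-1}=0$, then $\sF(X)=\sF(U)$ for any dense open subset $U$ of a smooth scheme $X$.

c) For $C\in\DM^\eff$ bounded above, $H_i(\uHom(\G_m,C))\simeq H_i(C)_{-1}$ and $\uHom(\G_m,\G_m\otimes C)\simeq C$.
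\end{thm}

Here b) comes from the Gersten resolution \cite[Th.~4.37]{voepre}, and the last assertion is the cancellation theorem.

\begin{thm}[\protect{\cite[\S 3]{sv}, \cite[Th.~1.1 and \S 6]{kerz}, \cite[Th.~0.1]{kms}}]\label{tmilnor}
We have $\Z(n)[n]\simeq\G_m^{\otimes n}$, and $H_0$ of this object is $K_n^M$. If $\Spec A$ is smooth semi-local, the sections of the sheaf $K_n^M$ over it form the group $K_n^M(A)$.
\end{thm}

Let $\kappa_n\in\HI$ be the sheaf $K_n^M/l$; thus $\kappa_n=H_0(\G_m^{\otimes n}\otimes\Z/l)$. The right $t$-exactness of $\otimes$ and Theorem \ref{tvoe} a) give
\begin{equation}\label{eqkappa}
H_0(\G_m\otimes\kappa_n)\simeq\kappa_{n+1},\qquad \kappa_n(\hat\Delta^q_K)=K_n^M(R_q)/l.
\end{equation}
In particular, (ii) says that $\G_m\otimes\kappa_n\simeq\kappa_{n+1}$ for all $n\ge1$.

We shall also extend scalars to perfect fields $F\supset k$. This is done by evaluating sheaves on smooth $F$-schemes, viewed as limits of smooth $k$-schemes. The operation is exact, preserves $\HI$ and sends $\Z_\tr(Y)$ to $\Z_\tr(Y_F)$, so it defines a $t$-exact tensor functor on $\DM^\eff$. It preserves $\Z(n)$ and $\kappa_n$, and also $\psi_n$ because \'etale cohomology commutes with these limits.

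\section{The square of the motivic Bott element}\label{s3}

Suppose that $k$ contains a primitive $l$-th root of unity, and use it to identify $\mu_l$ with $\Z/l$. The cohomology sheaves of $\Z/l(1)$ are $\mu_l$ in degree $0$ and $\kappa_1$ in degree $1$, whence an exact triangle
\begin{equation}\label{eqbott}
\Z/l\by{\tau}\Z/l(1)\to\kappa_1[-1]\by{+1}.
\end{equation}
The map $\tau$ is $\Z/l$-linear. Its twists $\Z/l(m)\to\Z/l(m+1)$ are thus the multiplications by a class in $H^0(k,\Z/l(1))$, the Bott element, which we also call $\tau$.

Let $F\supset k$ be a perfect field and $E/F$ a cyclic extension of degree $l$, with projection $\pi:\Spec E\to\Spec F$. Working over $F$, put
\[Q=\Coker\bigl(\Z_\tr(E)\by{\pi}\Z\bigr)\in\HI.\]
We have $lQ=0$ because $\pi\circ{}^t\pi=l$, and $\alpha^*Q=0$ because $\pi$ is an \'etale cover. By Yoneda's lemma,
\begin{equation}\label{eqQ}
\Hom(Q,\sF)=\Ker(\sF(F)\to\sF(E))\qquad(\sF\in\HI).
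\end{equation}

\begin{lemma}\label{l90} The object $Q\otimes\G_m$ is concentrated in degree $0$.
\end{lemma}

\begin{proof} Let $\sigma$ generate the Galois group of $E/F$, and let $P$ be the complex
\[\Z\by{{}^t\pi}\Z_\tr(E)\by{1-\sigma}\Z_\tr(E)\by{\pi}\Z,\]
with its last term in degree $0$. Finite correspondences satisfy $\Cor(X,Y_E)=\Cor(X_E,Y)$. Hence tensoring with $\Z_\tr(E)$ is the functor which takes $\sF$ to $X\mapsto\sF(X_E)$; it is exact and preserves $\HI$. For $\sF\in\HI$, the object $P\otimes\sF$ is therefore a complex in $\HI$, whose sections over a function field $L/F$ are
\[\sF(L)\to\sF(L\otimes_FE)\by{1-\sigma^{\pm1}}\sF(L\otimes_FE)\by{N}\sF(L).\]

For $\sF=\Z$ and for $\sF=\G_m$, this complex has no homology outside degree $0$. This is clear if $L\otimes_FE$ is split. Otherwise $L\otimes_FE$ is a cyclic field extension of $L$. For $\Z$ the three maps are then $1$, $0$ and $l$; for $\G_m$ the claim is Galois theory together with Hilbert's Theorem 90. The case of $\Z$ shows that $P\simeq Q$, and the case of $\G_m$ gives the lemma.
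\end{proof}

\begin{prop}\label{psquare} For all $n\ge0$ and $j\in\Z$, the map
\[\tau^2:\Hom(Q,\Z/l(n)[j])\to\Hom(Q,\Z/l(n+2)[j])\]
is zero.
\end{prop}

\begin{proof} Since $lQ=0$, we can choose a splitting $Q\otimes\Z/l\simeq Q\oplus Q[1]$. Then $1_Q\otimes\tau$ becomes a morphism
\[b:Q\oplus Q[1]\to Q(1)\oplus Q(1)[1].\]
The summands on the left lie in cohomological degrees $0$ and $-1$. By Lemma \ref{l90}, those on the right lie in degrees $1$ and $0$. There are no nonzero morphisms from degree $d$ to a degree $>d$, so the only component of $b$ that can be nonzero is $Q\to Q(1)[1]$. Its twist $b(1)$ therefore vanishes on $Q(1)[1]$, and $b(1)\circ b=0$.

Composing with $Q\to Q\otimes\Z/l$, we see that the class $\tau^2:\Z\to\Z/l(2)$ becomes zero when tensored with $Q$. The product of any $f:Q\to\Z/l(n)[j]$ with $\tau^2$ is the composite
\[Q\by{1\otimes\tau^2}Q\otimes\Z/l(2)\by{f\otimes1}\Z/l(n)\otimes\Z/l(2)[j]\to\Z/l(n+2)[j],\]
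so it vanishes.
\end{proof}

\begin{proof}[Proof of {\rm (ii)} $\Rightarrow$ {\rm (i)}] Fix $n\ge0$ and let $B$ be the cone of $\psi_n$. It suffices to show that $H^i(B)=0$ for $i\le n$. These sheaves have transfers, are killed by a power of $l$, and vanish locally for the \'etale topology. By a transfer argument we may replace $k$ by $k(\mu_l)$, over which (ii) still holds.

By (ii), $\G_m^{\otimes m}\otimes\kappa_1\simeq\kappa_{m+1}$. Twisting \eqref{eqbott} thus yields exact triangles
\begin{equation}\label{eqtw}
\Z/l(m)\by{\tau}\Z/l(m+1)\to\kappa_{m+1}[-m-1]\by{+1}\qquad(m\ge0).
\end{equation}
By induction $\Z/l(n)$ lies in degrees $\ge0$, so $B$ is bounded below. Suppose that its lowest nonzero cohomology sheaf $\sF=H^i(B)$ has $i\le n$.

Choose a function field $K$ and a nonzero $x\in\sF(K)$. Among the subfields of $\bar K$ containing $K$ over which $x$ stays nonzero, let $F$ be a maximal one. We have $F\ne\bar K$, since $\sF$ is \'etale locally zero. By transfers, $F$ has no proper finite extension of degree prime to $l$. It is therefore perfect, and its absolute Galois group is a nontrivial pro-$l$-group. So $F$ has a cyclic extension $E$ of degree $l$, and $x_E=0$ by maximality.

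Extend scalars to $F$, and let $Q$ be attached to $E/F$. For $j\le m+1$ we have $\Hom(Q,\kappa_{m+1}[j-m-2])=0$, so \eqref{eqtw} shows that $\tau$ is injective on $\Hom(Q,\Z/l(m)[j])$. Take $j=i+1$ and $m=n,n+1$. Proposition \ref{psquare} then gives
\[\Hom(Q,\Z/l(n)[i+1])=0.\]
Also $\Hom(Q,R\alpha_*\mu_l^{\otimes n}[i])=0$, by adjunction and because $\alpha^*Q=0$. Hence $\Hom(Q,B[i])=0$. By the minimality of $i$, this group equals $\Hom(Q,\sF)$. But by \eqref{eqQ} the latter contains $x_F\ne0$, a contradiction.
\end{proof}

\section{Reformulation of {\rm (ii)}}\label{s4}

Fix a function field $K/k$. For a smooth $k$-scheme $Y$, let $G_Y$ be the quotient presheaf $\Z_\tr(Y\times(\A^1-0))/\Z_\tr(Y\times\{1\})$.

\begin{lemma}\label{lcontr} For every $r\ge0$, the complex $G_Y(\Delta^r\times\hat\Delta^*_K)$ is acyclic.
\end{lemma}

\begin{proof} Let $s$ be the coordinate on $\A^1$. Let $\Pi^q$ be the semi-localisation of $\Delta^q_K\times\A^1$ at the points $(v,0)$ and $(v,1)$, where $v$ runs through the vertices. The projection $\Pi^*\to\hat\Delta^*_K$ of cosimplicial schemes has two sections $i_0,i_1$. The maps $\Delta_K^{q+1}\to\Delta_K^q\times\A^1$ of the standard triangulation of the prism send vertices to these points, so they restrict to maps $\hat\Delta^{q+1}_K\to\Pi^q$. For any presheaf $\Phi$, their alternating sum is the usual chain homotopy between
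\[i_0^*,\,i_1^*:\Phi(\Pi^*)\to\Phi(\hat\Delta^*_K)\]
(compare \cite[Lemma 2.18]{mvw}). We use this twice.

First identify $\Delta^r$ with $\A^r$, and pull back along the map $\A^r\times\Pi^*\to\A^r\times\hat\Delta^*_K$ given by $(z,x,s)\mapsto(sz,x)$. This shows that the identity of $G_Y(\Delta^r\times\hat\Delta^*_K)$ is homotopic to a map factoring through $G_Y(\hat\Delta^*_K)$. So we may assume $r=0$.

Next let $Z$ be a finite correspondence from $\hat\Delta^q_K$ to $Y\times(\A^1-0)$. Restrict $Z\times\mathrm{id}_{\A^1}$ to $\Pi^q$ and compose it with
\[Y\times(\A^1-0)\times\A^1\to Y\times\A^1,\qquad(y,u,s)\mapsto(y,1+s(u-1)).\]
We get a finite correspondence $h(Z)$ from $\Pi^q$ to $Y\times\A^1$. Its support is finite over $\Pi^q$, so each closed point of the support lies over $s=0$ or $s=1$. There $1+s(u-1)$ equals $1$ or $u$, and is invertible. Hence $h(Z)$ is a correspondence to $Y\times(\A^1-0)$. The construction commutes with faces and preserves correspondences to $Y\times\{1\}$. It therefore defines a chain map $h:G_Y(\hat\Delta^*_K)\to G_Y(\Pi^*)$, with $i_0^*h=0$ and $i_1^*h=\mathrm{id}$.
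\end{proof}

\begin{prop}\label{pformula} Let $\sF\in\HI$ and $\sH_p=H_p(\G_m\otimes\sF)$. For all $i>0$,
\[\sH_i(K)\simeq H_{i+1}(\sH_0(\hat\Delta^*_K)).\]
\end{prop}

\begin{proof} Resolve $\sF$, as a presheaf with transfers, by direct sums of presheaves $\Z_\tr(Y)$. Tensor this resolution with $G_{\Spec k}$ and take the total Suslin complex. We obtain a complex of presheaves $(L_p)_{p\ge0}$ representing $\G_m\otimes\sF$. Its homology presheaves are homotopy invariant with transfers, and each $L_p$ is a direct sum of presheaves $G_Y(\Delta^r\times-)$.

By Lemma \ref{lcontr}, the first quadrant double complex $L_p(\hat\Delta^q_K)$ has an acyclic total complex. By Theorem \ref{tvoe} a), its homology in the $p$-direction is $\sH_p(\hat\Delta^q_K)$. So there is a spectral sequence
\[E^2_{q,p}=H_q(\sH_p(\hat\Delta^*_K))\Rightarrow0.\]

For $p>0$, Theorem \ref{tvoe} c) gives $(\sH_p)_{-1}\simeq H_p(\sF)=0$. By Theorem \ref{tvoe} b) and homotopy invariance,
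\[\sH_p(\hat\Delta^q_K)=\sH_p(\Delta^q_K)=\sH_p(K),\]
so the simplicial group $\sH_p(\hat\Delta^*_K)$ is constant. Thus $E^2$ is supported on the two axes, with $E^2_{0,p}=\sH_p(K)$ for $p>0$. The differential $d^{i+1}:E^2_{i+1,0}\to E^2_{0,i}$ must then be an isomorphism.
\end{proof}

\section{End of proof of Theorem \ref{T1}}\label{s5}

Condition (iv) is a special case of (iii), so only (iv) $\Rightarrow$ (ii) remains. Apply Proposition \ref{pformula} to the sheaves $\kappa_n$, $n\ge1$. In view of \eqref{eqkappa} and Theorem \ref{tvoe} a), we are reduced to the following statement.

\begin{prop}\label{pfill} If {\rm (iv)} holds, then $H_q(K_n^M(R_*)/l)=0$ for all $n\ge2$, all $q\ge2$ and all function fields $K/k$.
\end{prop}

\begin{proof} We use the normalised complex. Given $x\in K_n^M(R_q)/l$ with $\partial_ix=0$ for all $i$, we must find $y\in K_n^M(R_{q+1})/l$ such that $\partial_iy=0$ for $i\le q$ and $\partial_{q+1}y=x$.

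By hypothesis, $x$ vanishes over each $R_q/(t_i)$. Apply (iv) successively, for $r=1,\dots,q$, to
\[A=R_q/(t_0\cdots t_r),\qquad I=(t_0\cdots t_{r-1}),\qquad J=(t_r).\]
We find that $x$ vanishes over $R_q/(t)$, where $t=t_0\cdots t_q$.

The element $t$ is zero at every vertex, so it lies in the Jacobson radical, and any lift to $R_q$ of a unit of $R_q/(t)$ is a unit. Hence $(R_q/(t))^*=R_q^*/(1+tR_q)$, and every Steinberg relation of $R_q/(t)$ lifts to $R_q$. It follows that $K_*^M(R_q/(t))$ is the quotient of $K_*^M(R_q)$ by the two-sided ideal generated by $1+tR_q$. So $x$ is a sum of symbols
\[\{u_1,\dots,1+t_0\cdots t_qf,\dots,u_n\},\qquad u_j\in R_q^*,\quad f\in R_q.\]

Let $a\mapsto\tilde a$ be the last degeneracy $R_q\to R_{q+1}$, which is a section of $\partial_{q+1}$. Let $y$ be the sum of the corresponding symbols
\[\{\tilde u_1,\dots,1+t_0\cdots t_q\tilde f,\dots,\tilde u_n\},\]
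where $t_0,\dots,t_q$ are now the first $q+1$ coordinates on $\Delta^{q+1}_K$. The entry $1+t_0\cdots t_q\tilde f$ equals $1$ at every vertex, so it is a unit of $R_{q+1}$. It restricts to $1$ on the faces $t_i=0$ for $i\le q$, and to $1+t_0\cdots t_qf$ on the face $t_{q+1}=0$. Thus $y$ has the required faces.
\end{proof}

This completes the proof of Theorem \ref{T1}.

\begin{rk} No passage to the limit over weights is involved. To treat $\psi_w$, we used (ii) only for $n\le w+1$, and hence (iv) only for $n\le w+2$. For instance, the Merkurjev-Suslin theorem modulo $l$ for fields containing $k$ follows from (iv) for $K_2^M$, $K_3^M$ and $K_4^M$.
\end{rk}

\end{document}
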